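\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\EE{{\mathbb E}}
\def\eps{\varepsilon}
\def\pa{\partial}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\title{Pinning, sliding and homogenization of liquid drops\\ on a heterogeneous inclined plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the long time behavior of one-dimensional quasi-static drops on an inclined plane, for every volume and inclination and with no periodicity assumption on the medium. The sign of an explicit function decides whether the drops stick or slide. When it is positive, there is a unique wave, which attracts all solutions at a rate that we identify. This completes a theorem of Kim and Mellet for periodic media, and applies to random media as well. We also obtain the optimal rates in periodic homogenization.
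\end{abstract}

\section{Introduction}
\subsection{The quasi-static model}
A drop of volume $V_0>0$ lies on a line inclined at an angle $\alpha\in(0,\pi/2)$, and wets the interval $(a(t),b(t))$. In the quasi-static regime, its height $u(\cdot,t)\geq0$ solves
\begin{equation}\label{eq:u}
-u_{xx}+u\,\kappa\cos\alpha=\lambda(t)+x\,\kappa\sin\alpha\ \mbox{ in }(a,b),\qquad u(a)=u(b)=0,\qquad \int_a^b u\,dx=V_0 .
\end{equation}
Here $\kappa>0$ measures gravity against surface tension, and $\lambda$ is a Lagrange multiplier. Each contact point moves outward with velocity $\frac12u_x^2-\beta$, where $\beta(x)>0$ is the adhesion coefficient of the solid. There is one exception. Problem \eqref{eq:u} has a nonnegative solution only when $b-a$ is at most a critical length $\ell_c$. At that length the rear slope vanishes, and the rear may be dragged along by the front.

Kim and Mellet \cite{KM} proved that this problem is well posed and satisfies a comparison principle. (We follow the numbering of the arXiv version of their paper.)

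\subsection{Sticking and sliding}
Let $\gamma=V_0\kappa\sin\alpha$ be the driving force, and let $\osc\beta=\sup\beta-\inf\beta$. For periodic $\beta$, Theorem 2.5 of \cite{KM} treats two situations. If $\osc\beta<\gamma$, all drops converge to a unique pulsating wave. If $\osc\beta>\gamma$ and the period is small enough, all drops stick. The other cases are left open, and no rate of convergence is given. Our main purpose is to cover the whole range of parameters, and to remove the periodicity.

Sticking on periodic surfaces was proved in the static setting by Caffarelli and Mellet \cite{CM}. Depinning has been studied by asymptotic and numerical methods for lubrication models \cite{SK,TK}, and Guidotti and Walker \cite{GW} proved the stability of circular drops in a related model on a homogeneous plane.

Closest to our problem is the theory of driven elastic chains, where monotonicity gives a unique sliding state (Middleton \cite{M}). In particular, Baesens and MacKay \cite{BM} proved that a finite chain in a tilted periodic potential has either an equilibrium or a globally attracting periodic orbit. A drop resembles a chain of two particles, but it is subject to a constraint, and the coupling vanishes where this constraint is reached. Moreover, a general medium offers no recurrence. We use instead an explicit Lyapunov function for pairs of drops, modeled on the Bendixson--Dulac criterion. Its decay does not involve the derivative of $\beta$.

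\subsection{Homogenization}
When $\beta$ is replaced by $\beta(x/\eps)$, with $\beta$ periodic, the solutions converge as $\eps\to0$ \cite[Theorem 2.7]{KM}; see also \cite{G}. The effective velocity is in general not Lipschitz, and no rate is given in \cite{KM}. For general monotone scalar ODEs, Ibrahim and Monneau \cite{IM} and Ni \cite{N} obtain an error $O(1/|\log\eps|)$ on bounded time intervals. We show that the optimal rate for drops is $\eps|\log\eps|$, except at the single value $\gamma=\osc\beta$, where we also find the optimal rate. The logarithm is a geometric phase, of the kind known for slowly driven dissipative oscillators \cite{KK}.

Like those of \cite{KM}, all our results are one-dimensional.

\section{Main results and outline of the paper}
We always assume that
\begin{equation}\label{eq:beta}
0<\beta_-\leq\beta(x)\leq\beta_+,\qquad |\beta(x)-\beta(y)|\leq K|x-y|\qquad\mbox{for all }x,y\in\RR .
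\end{equation}
Set $k=\kappa\cos\alpha$ and $m=\kappa\sin\alpha$, so that $\gamma=mV_0$, and define
$$
Q(\ell)=\frac1k\Big(\frac{\sqrt k\,\ell}{2}\coth\frac{\sqrt k\,\ell}2-1\Big),\qquad
G(\ell)=\frac12\Big(\frac{V_0}{2Q(\ell)}-mQ(\ell)\Big)^2,\qquad H=G+\gamma .
$$
We check in Section \ref{sec:prel} that $G(\ell)$ and $H(\ell)$ are the values of $\frac12u_x^2$ at the rear and at the front of a drop of length $\ell$, and that $\ell_c$ is given by $2mQ(\ell_c)^2=V_0$. The function $G$ is a decreasing bijection from $(0,\ell_c]$ onto $[0,\infty)$. We call its inverse $L$.

The following is the formulation of \cite[Definition 3.3]{KM}.

\begin{definition}
A solution is a function $u$ given by \eqref{eq:u}, where $a,b$ are locally Lipschitz, $\ell=b-a\in(0,\ell_c]$, and for a.e.\ $t$
\begin{equation}\label{eq:P}
\min\{a'+G(\ell)-\beta(a),\ \ell_c-\ell\}=0,\qquad b'=H(\ell)-\beta(b).
\end{equation}
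It \emph{slides} if $a(t),b(t)\to+\infty$ as $t\to\infty$. It is \emph{entire} if it is defined for all $t\in\RR$.
\end{definition}

By \cite[Theorem 2.2 and Proposition 2.3]{KM}, each initial interval of length at most $\ell_c$ gives a unique solution for $t\geq0$. Moreover, if two solutions satisfy $a_1\leq a_2$ and $b_1\leq b_2$ at some time, they do so at all later times.

We measure the distance between two drops by
$$D(u_1,u_2)=\max\{|a_1-a_2|,|b_1-b_2|\}.$$
This controls $\|u_1-u_2\|_{L^\infty(\RR)}$ when the lengths are bounded below. The long time behavior is governed by the function
\begin{equation}\label{eq:Phi}
\Phi(x)=\gamma+\beta(x)-\beta\big(x+L(\beta(x))\big).
\end{equation}

\begin{theorem}\label{thm:gen}
Assume only \eqref{eq:beta}.
\begin{itemize}
\item[(i)] The stationary drops are those with support $(x,x+L(\beta(x)))$, where $\Phi(x)=0$. Every solution either converges to a stationary drop or slides.
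\item[(ii)] All solutions slide if and only if $\Phi>0$ on $\RR$. No solution slides if and only if $\Phi$ has arbitrarily large zeros.
\item[(iii)] If $u_1$ and $u_2$ slide, there is $\tau\in\RR$ such that
$$D(u_1(t+\tau),u_2(t))\leq C/t\qquad\mbox{for all large }t,$$
where $C$ depends only on $V_0,\kappa,\alpha,\beta_\pm$.
\item[(iv)] If $\Phi>0$ on $\RR$, there is an entire solution $U$, unique up to translation in time. Its endpoints satisfy
\begin{equation}\label{eq:speed}
C_0^{-1}\Phi(a(t))\leq a'(t),\,b'(t)\leq C_0\Phi(a(t))\qquad\mbox{for a.e. }t,
\end{equation}
where $C_0$ depends only on $V_0,\kappa,\alpha,\beta_\pm,K$.
\end{itemize}
\end{theorem}

We call $U$ the \emph{wave}. In a periodic medium the convergence in (iii) is exponential, except under the resonance condition
\begin{equation}\label{eq:res}
\beta(x)+\beta(x+\ell_c)=\gamma\qquad\mbox{for all }x\in\RR .
\end{equation}

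\begin{theorem}\label{thm:per}
Let $\beta$ be periodic, with any period $P$.
\begin{itemize}
\item[(i)] If $\min\Phi\leq0$, every solution converges to a stationary drop.
\item[(ii)] If $\min\Phi>0$, then $U(x+P,t+T)=U(x,t)$ for some $T>0$, and
$$C_0^{-1}\int_0^P\frac{dx}{\Phi(x)}\leq T\leq C_0\int_0^P\frac{dx}{\Phi(x)} .$$
Every solution converges to a time translate of $U$. The convergence is exponential if \eqref{eq:res} fails. If \eqref{eq:res} holds, the distance is exactly of order $1/t$ for every solution with $\ell(0)<\ell_c$.
\end{itemize}
\end{theorem}

In particular, the rate in Theorem \ref{thm:gen} (iii) is optimal. For constant $\beta$, condition \eqref{eq:res} singles out the critical volume $V_0=2\beta/m$ of \cite[Theorem 2.4]{KM}.

Since $\Phi\geq\gamma-\min\{\osc\beta,K\ell_c\}$, part (ii) contains the sliding result of \cite{KM}. It also shows that slowly varying media never stop a drop, whatever their amplitude. In Section \ref{sec:ex} we recover the sticking result of \cite{KM}, and we show that the criterion cannot be reduced to a threshold for the volume.

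The bounds on $T$ give the depinning laws. The speed $P/T$ is of order $(\min\Phi)^{1/2}$ when the minima of $\Phi$ are uniformly nondegenerate, and of order $1/|\log\min\Phi|$ when they are corners. For scalar equations, such consequences of a harmonic mean formula are well known \cite{DB,ST}.

\begin{theorem}\label{thm:ran}
Let $\beta$ be a stationary ergodic process which satisfies \eqref{eq:beta} with deterministic constants. Then one of the following holds almost surely.
\begin{itemize}
\item[(i)] $\Phi$ has a zero, and every solution converges to a stationary drop.
\item[(ii)] $\Phi>0$ on $\RR$, and the length of $U$ is a stationary function of the position of its front. Every solution converges to a time translate of $U$, exponentially fast unless \eqref{eq:res} holds. Moreover $b(t)/t\to v$, where $v$ is deterministic and
$$C_0^{-1}\,\EE[1/\Phi(0)]^{-1}\leq v\leq C_0\,\EE[1/\Phi(0)]^{-1}.$$
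\end{itemize}
\end{theorem}

Thus sliding drops have positive speed exactly when $\EE[1/\Phi(0)]<\infty$. This may fail (Section \ref{sec:ex}).

\vspace{10pt}

We turn to homogenization. Let $\beta$ be $1$-periodic, with range $I=[\beta_-,\beta_+]$. The effective velocity is the continuous nondecreasing function
$$r(h)=\Big(\int_0^1\frac{dy}{h-\beta(y)}\Big)^{-1}\ \mbox{ for }h\notin I,\qquad r(h)=0\ \mbox{ for }h\in I,$$
and the homogenized problem is
\begin{equation}\label{eq:hom}
\min\{a'+r(G(\ell)),\ \ell_c-\ell\}=0,\qquad b'=r(H(\ell)).
\end{equation}
It is well posed and satisfies the same comparison principle as \eqref{eq:P} \cite[Theorem 2.7 and Section 7]{KM}. We set
$$\omega(\eps)=\min\{r(\beta_++\eps),\,|r(\beta_--\eps)|\}.$$
This is of order $\sqrt\eps$ for a sinusoidal $\beta$, and of order $1/|\log\eps|$ for a sawtooth.

\begin{theorem}\label{thm:hom}
Let $u^\eps$ solve \eqref{eq:P} with coefficient $\beta(x/\eps)$, and let $u$ solve \eqref{eq:hom}, with the same initial drop $u_0$. Let $v_\eps$ and $\bar v$ be their asymptotic speeds. There is $C$, depending on $V_0,\kappa,\alpha,\beta,u_0$, such that for small $\eps$ and all $t\geq0$
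\begin{equation}\label{eq:rate}
|\ell^\eps(t)-\ell(t)|\leq C\eps|\log\eps|,\qquad D(u^\eps(t),u(t))\leq C\eps|\log\eps|+|v_\eps-\bar v|\,t ,
\end{equation}
and
\begin{equation}\label{eq:v}
|v_\eps-\bar v|\leq\begin{cases}0&\mbox{if }\gamma<\osc\beta,\\ C\omega(\eps)&\mbox{if }\gamma=\osc\beta,\\ C\eps&\mbox{if }\gamma>\osc\beta.\end{cases}
\end{equation}
\end{theorem}

On bounded time intervals, both resulting rates are attained.

\begin{theorem}\label{thm:opt}
Let $V_0,\kappa,\alpha$ be arbitrary.
\begin{itemize}
\item[(i)] There are a periodic $\beta$ with $\osc\beta<\gamma$, a drop $u_0$ and $t_*,c>0$ such that $\sup_{t\leq t_*}D(u^\eps(t),u(t))\geq c\,\eps|\log\eps|$ for all small $\eps$.
\item[(ii)] Suppose that $\osc\beta=\gamma$, that $\beta$ takes each of the values $\beta_\pm$ once per period, and that $\ell(0)=L(\beta_-)$. Then $D(u^\eps(1),u(1))\geq c\,\omega(\eps)$ for some $c>0$, along a sequence $\eps\to0$.
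\end{itemize}
\end{theorem}

Section \ref{sec:prel} collects basic properties of \eqref{eq:P}. Theorem \ref{thm:gen} is proved in Section \ref{sec:gen}, Theorems \ref{thm:per} and \ref{thm:ran} in Section \ref{sec:per}, Theorem \ref{thm:hom} in Section \ref{sec:hom}, and Theorem \ref{thm:opt} in the appendix. The letters $c,C$ denote positive constants which may change from line to line.

\section{Preliminaries}\label{sec:prel}
\subsection{The contact angles}
Center the drop at the origin and put $s=\sqrt k\,\ell/2$. The solution of \eqref{eq:u} is
$$u=\frac\lambda k\Big(1-\frac{\cosh\sqrt kx}{\cosh s}\Big)+\frac mk\Big(x-\frac\ell2\,\frac{\sinh\sqrt kx}{\sinh s}\Big),\qquad\lambda=\frac{V_0k^{3/2}}{2(s-\tanh s)} .$$
Therefore
\begin{equation}\label{eq:slopes}
u_x(a)=\frac{V_0}{2Q(\ell)}-mQ(\ell),\qquad -u_x(b)=\frac{V_0}{2Q(\ell)}+mQ(\ell),
\end{equation}
which gives the formulas for $G$, $H$ and $\ell_c$.

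Let $g=-G'=-H'$. Since $Q'>0$ and $Q(\ell)\sim\ell^2/12$ at $0$, the function $g$ is positive on $(0,\ell_c)$, tends to infinity at $0$, and has a simple zero at $\ell_c$. Hence
\begin{equation}\label{eq:g}
g(\ell)\geq c(\ell_c-\ell)\ \mbox{ on }(0,\ell_c],\qquad g(\ell)\leq C(\ell_c-\ell)\ \mbox{ on }[L(\beta_+),\ell_c].
\end{equation}
By integration,
\begin{equation}\label{eq:G}
G(\ell)-G(\tilde\ell)\geq c\,(\tilde\ell-\ell)(\ell_c-\ell)\qquad\mbox{for }0<\ell\leq\tilde\ell\leq\ell_c .
\end{equation}

\subsection{The velocities of the contact points}
For $0<y-x\leq\ell_c$ we define
$$p(x,y)=\beta(x)-G(y-x),\qquad q(x,y)=H(y-x)-\beta(y).$$
Then
\begin{equation}\label{eq:coop}
\pa_yp=\pa_xq=g(y-x)\geq0 .
\end{equation}
Moreover $p(x,y)=0$ exactly when $y=x+L(\beta(x))$, and there $q(x,y)=\Phi(x)$. Along a solution, we write $p(t),q(t)$ for the values at $(a(t),b(t))$.

System \eqref{eq:P} says that $b-\int q\,dt$ is constant, while $a-\int p\,dt$ is nondecreasing and locally constant on $\{\ell<\ell_c\}$. This formulation passes to locally uniform limits of $a$, $b$ and $\beta$, provided the lengths stay bounded below.

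At a.e.\ time at which $\ell=\ell_c$ we have $\ell'=0$, so $\beta_-\leq p\leq a'=q\leq\gamma$. We can thus write
\begin{equation}\label{eq:mu}
a'=\mu p,\quad b'=q,\qquad 1\leq\mu(t)\leq\max\{1,\gamma/\beta_-\},\qquad\mu=1\mbox{ on }\{\ell<\ell_c\}.
\end{equation}
Next, $\ell'=q-p\geq\gamma$ whenever $\ell\leq L(\beta_+)$. It follows that $\ell(t)\geq\min\{\ell(0),L(\beta_+)\}$ for $t\geq0$, so the velocities are bounded independently of $K$. Entire solutions satisfy $\ell>L(\beta_+)$, since otherwise $\ell$ would reach $0$ backward in time.

The next lemma adapts to the constraint a classical property of planar cooperative systems \cite{H}.

\begin{lemma}\label{lem:sign}
Along a solution,
\begin{equation}\label{eq:lin}
p'=g(\ell)q+e_1(t)p,\qquad q'=g(\ell)p+e_2(t)q\qquad\mbox{a.e.},
\end{equation}
with $|e_i|\leq C(K+g(\ell))$. The quadrants $\{p,q\geq0\}$ and $\{p,q\leq0\}$ are forward invariant. If $p(t_0),q(t_0)\geq0$ and the solution is not stationary, then $p,q>0$ for $t>t_0$.
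\end{lemma}

\begin{proof}
We have $p'=(\beta\circ a)'+g(\ell)(q-a')$ and $q'=-(\beta\circ b)'+g(\ell)(a'-q)$. Since $g(\ell_c)=0$, \eqref{eq:mu} gives $g(\ell)a'=g(\ell)p$. Also $|(\beta\circ a)'|\leq K\mu|p|$ and $|(\beta\circ b)'|\leq K|q|$. This proves \eqref{eq:lin}.

The off-diagonal coefficients of this linear system are nonnegative, so both quadrants are invariant. In the first one, a positive component stays positive. Also, $(p,q)$ never vanishes unless the solution is stationary. It remains to rule out that one component vanishes on an interval $[t_0,t_1]$ while the other is positive. By \eqref{eq:lin}, this would force $\ell=\ell_c$ on that interval. But there $q\geq p\geq\beta_-$.
\end{proof}

\section{Asymptotic behavior for general $\beta$: Proof of Theorem \ref{thm:gen}}\label{sec:gen}
\subsection{Sticking or sliding}
\begin{proof}[Proof of Theorem \ref{thm:gen} (i) and (ii)]
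By \eqref{eq:mu}, a drop is stationary if and only if $p=q=0$. This is the description in (i).

Along any solution, either $(p,q)$ enters one of the invariant quadrants, or $pq<0$ for all time. In both cases $a$ and $b$ are eventually monotone. If they are bounded, they converge, and by \eqref{eq:mu} the limits of $p$ and $q$ are zero. Otherwise they both tend to $+\infty$, or both to $-\infty$. To exclude the latter, consider the energy
$$E(a,b)=\int_a^b\beta+\int_{b-a}^{\ell_c}G-\gamma b .$$
Its gradient is $-(p,q)$, so $\frac d{dt}E=-\mu p^2-q^2\leq0$. Since $E\geq-\gamma b$, we get
\begin{equation}\label{eq:en}
b(t)\geq-E(a(0),b(0))/\gamma .
\end{equation}
This proves (i).

By (i), all solutions slide if and only if $\Phi$ has no zero. Since $\Phi(x)>0$ whenever $\beta(x)>\sup\beta-\gamma$, this means that $\Phi>0$ on $\RR$.

If $\Phi$ has arbitrarily large zeros, each solution starts behind a stationary drop, and stays behind it by comparison. If instead the zeros are bounded above, we start from $(b_0-\ell_c,b_0)$. Then \eqref{eq:en} gives $b(t)\geq b_0-\beta_+\ell_c/\gamma$. For large $b_0$ this solution cannot converge to a stationary drop, so it slides.
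\end{proof}

\subsection{A Lyapunov function for two sliding drops}
In this subsection, constants depend only on $V_0,\kappa,\alpha,\beta_\pm$.

Let $u_1,u_2$ slide. By the preceding proof and Lemma \ref{lem:sign}, there are times $t_i$ such that $p_i,q_i>0$ on $[t_i,\infty)$. Let $y_0=\ell_c+\max_i b_i(t_i)$. For $y\geq y_0$, let $T_i(y)\geq t_i$ be the time at which $b_i=y$, and let $A_i(y)=a_i(T_i(y))$.

If $A_1$ and $A_2$ agree at one point, they agree from there on, by uniqueness. So we may label the drops in such a way that $A_1\leq A_2$ on $[y_0,\infty)$.

Let $A_1(y)\leq x\leq A_2(y)$. By \eqref{eq:coop},
\begin{equation}\label{eq:qq}
0<q_1\leq q(x,y)\leq q_2,
\end{equation}
where quantities with index $i$ are evaluated at time $T_i(y)$. Since $x\geq y_0-\ell_c>a_2(t_2)$, we have $x=a_2(s)$ for some $s\in[t_2,T_2(y)]$. Hence $p(x,y)\geq p(x,b_2(s))>0$. We may therefore define
$$Z(y)=\int_{A_1(y)}^{A_2(y)}\frac{dx}{p(x,y)},\qquad z(t)=Z(b_2(t)).$$
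Note that $A_2-A_1\leq\beta_+Z$.

\begin{proposition}\label{prop:Z}
Almost everywhere on the sets where $Z$ and $z$ are positive,
\begin{equation}\label{eq:Z}
Z'=-\frac{\mu_1-1}{q_1}-\int_{A_1}^{A_2}g(y-x)\Big(\frac1{p^2}+\frac1{q^2}\Big)dx,\qquad z'\leq-2\int_{A_1}^{A_2}\frac{g(y-x)}p\,dx ,
\end{equation}
with $y=b_2(t)$ in the second formula. Furthermore:
\begin{itemize}
\item[(a)] $Z(y)\leq C/(y-y_0)$ for all $y>y_0$, and $z(t)\leq C/t$ for large $t$.
\item[(b)] There is $\tau$ such that $D(u_1(t+\tau),u_2(t))\leq Cz(t)$ for large $t$.
\end{itemize}
\end{proposition}

This contains Theorem \ref{thm:gen} (iii). The first bound in (a) does not depend on $Z(y_0)$, and we first use this to identify the wave.

\begin{proof}[Proof of existence and uniqueness in Theorem \ref{thm:gen} (iv)]
The solution starting from $(-n-\ell_c,-n)$ slides. Translate it in time so that $b(0)=0$. The velocities are bounded uniformly in $n$, so the initial times tend to $-\infty$, and a subsequence converges to an entire solution.

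Now take any entire solution. Its endpoints cannot have finite limits as $t\to-\infty$, because the limit would be a stationary drop. We claim that $p,q>0$ on $\RR$. If this fails at $t_0$, then by Lemma \ref{lem:sign} the pair $(p,q)$ avoids the quadrant $\{p,q\geq0\}$ for $t<t_0$. It also avoids $\{p,q\leq0\}$, since the solution slides. So $a$ and $b$ are monotone in opposite directions on $(-\infty,t_0)$. As $\ell$ is bounded, they have finite limits, a contradiction. The claim follows, and so $a,b\to-\infty$ as $t\to-\infty$.

For two entire solutions we may thus let $y_0\to-\infty$ in (a). We obtain $A_1=A_2$, so the two solutions differ by a translation in time.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Z}]
Once $Z$ vanishes, it stays zero. Where $Z>0$ the second drop is shorter than $\ell_c$, so $A_2'=p_2/q_2$, while $A_1'=\mu_1p_1/q_1$. By \eqref{eq:coop},
$$Z'=\frac1{q_2}-\frac{\mu_1}{q_1}-\int_{A_1}^{A_2}\frac g{p^2}\,dx,\qquad\frac1{q_1}-\frac1{q_2}=\int_{A_1}^{A_2}\frac g{q^2}\,dx .$$
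This gives the first formula in \eqref{eq:Z}. The second one follows from $z'=q_2Z'$ and from $p^{-2}+q^{-2}\geq2/(pq_2)$, which holds by \eqref{eq:qq}.

(a) Let $\ell^\sharp=L(\beta_-/2)<\ell_c$. Split $[A_1,A_2]$ into $J_1=\{y-x>\ell^\sharp\}$ and its complement $J_2$, and write $Z=Z_1+Z_2$ accordingly.

If $J_1$ is not empty, it is an interval starting at $A_1$. On it we have $\beta_-/2\leq p\leq\beta_+$. Also $g(y-x)\geq c(x-A_1)$, by \eqref{eq:g} and $y-A_1\leq\ell_c$. Thus
$$\int_{J_1}\frac g{p^j}\,dx\geq c|J_1|^2\geq cZ_1^2\qquad(j=1,2).$$
On $J_2$ we have $g\geq c$. Since $|J_2|\leq\ell_c$, the Cauchy--Schwarz inequality gives
$$\int_{J_2}\frac gp\,dx\geq cZ_2,\qquad\int_{J_2}\frac g{p^2}\,dx\geq cZ_2^2 .$$
Hence $Z'\leq-cZ^2$, which yields the first bound. In particular $z\leq1$ for large $t$. Then $z'\leq-cz^2$, which yields the second.

(b) We have $0\leq(T_1-T_2)'=1/q_1-1/q_2\leq-Z'$. So $T_1-T_2$ has a limit $\tau$, and $0\leq\tau-(T_1-T_2)(y)\leq Z(y)$. With $y=b_2(t)$, this reads $0\leq t+\tau-T_1(y)\leq z(t)$. The velocities of $u_1$ are bounded by $C$ after time $t_1$, because $p_1>0$ implies $\ell_1>L(\beta_+)$. Since $D(u_1(T_1(y)),u_2(t))=A_2-A_1\leq\beta_+z(t)$, (b) follows.
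\end{proof}

\subsection{The speed of the wave}
\begin{proof}[Proof of \eqref{eq:speed}]
Constants may now depend on $K$ as well. Along $U$ we have $p,q>0$, and the coefficients in \eqref{eq:lin} are bounded. Let $N=p+q$, so that $N\leq C$ and $|N'|\leq CN$. We first show that
\begin{equation}\label{eq:har}
\min\{p,q\}\geq cN .
\end{equation}
If $w$ is $p$ or $q$, then $w'\geq g(\ell)N-Cw$. Hence
$$w(t)\geq cN(t)\int_{t-1}^tg(\ell(s))\,ds\qquad\mbox{and}\qquad w(t)\geq c\max_{[t-1,t]}w .$$
Suppose that $w(t)\leq\eta N(t)$ with $\eta$ small. The first inequality, \eqref{eq:g} and the Lipschitz bound on $\ell$ give $\ell_c-\ell\leq C\sqrt\eta$ on $[t-1,t]$. Thus $p\geq\beta_-/2$ on this interval, and
$$\int_{t-1}^tq=\int_{t-1}^ta'+\ell(t)-\ell(t-1)\geq\beta_-/4 .$$
By the second inequality, $p(t)$ and $q(t)$ are then bounded below independently of $\eta$. This is impossible for small $\eta$, and \eqref{eq:har} follows. So $a'$, $b'$, $p$ and $N$ are all comparable.

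Now fix $t$, and put $x=a(t)$ and $y=x+L(\beta(x))$. Recall that $p(x,y)=0$ and $q(x,y)=\Phi(x)$. Since $p(t)>0$ and $L(\beta(x))\leq L(\beta_-)<\ell_c$, \eqref{eq:G} gives $0<b(t)-y\leq Cp(t)$. Therefore
$$\Phi(x)\leq q(t)+C(b(t)-y)\leq CN(t).$$
For the converse, let $s<t$ be the time at which $b(s)=y$. By \eqref{eq:G} again,
$$\Phi(x)-q(s)=G(y-x)-G(y-a(s))\geq c\,(x-a(s)).$$
Since $|q'|\leq CN\leq Ca'$, we conclude that $q(t)\leq q(s)+C(x-a(s))\leq C\Phi(x)$.
\end{proof}

\section{Asymptotic behavior when $\beta$ is periodic or random}\label{sec:per}
\subsection{Random and pulsating waves}
\begin{proof}[Proof of Theorem \ref{thm:ran}]
The event that $\Phi$ has a zero is translation invariant, so its probability is $0$ or $1$. If it is $1$, the ergodic theorem gives arbitrarily large zeros, and Theorem \ref{thm:gen} yields (i). We now assume that $\Phi>0$ almost surely.

Let $\Lambda(y)$ be the length of $U$ when its front is at $y$. By compactness and the uniqueness of $U$, the number $\Lambda(0)$ depends continuously on $\beta$, for locally uniform convergence among media with $\Phi>0$. Uniqueness also gives $\Lambda(y;\beta)=\Lambda(0;\beta(\cdot+y))$. So $(\beta,\Lambda)$ is stationary and ergodic.

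The front needs the time $\int_0^y(H(\Lambda)-\beta)^{-1}$ to go from $0$ to $y$. The ergodic theorem for nonnegative functions therefore gives $b(t)/t\to v$ with $v$ deterministic. By \eqref{eq:speed}, $t$ is within a factor $C_0$ of $\int_{a(0)}^{a(t)}dx/\Phi$, which gives the bounds on $v$. By Theorem \ref{thm:gen} (iii), every solution converges to a time translate of $U$, and has the same speed.

The event \eqref{eq:res} also has probability $0$ or $1$. Assume that it is $0$, and apply Proposition \ref{prop:Z} to $U$ and another solution. We must show that $z$ decays exponentially, and we may assume that $Z$ never vanishes.

Suppose first that $\Lambda\equiv\ell_c$ almost surely. Then $U$ is the longer drop $u_1$, and $\mu_1=q_1/p_1$. By \eqref{eq:Z},
$$-Z'(y)\geq\frac{\mu_1-1}{q_1}=\frac1{\beta(y-\ell_c)}-\frac1{\gamma-\beta(y)}\geq0 .$$
This stationary continuous function is not identically zero, so its integral diverges. This contradicts $Z>0$.

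Otherwise $\EE\,g(\Lambda(0))>0$. Since $A_2-A_1\to0$ and $p\leq\beta_+$, \eqref{eq:Z} gives
$$Z'(y)\leq-\beta_+^{-1}\big(g(\Lambda(y))-o(1)\big)Z(y).$$
By the ergodic theorem,
\begin{equation}\label{eq:e1}
\log z(t)\leq-c\,b_2(t)\qquad\mbox{for large }t.
\end{equation}
At large times at which $\ell_2\leq\ell^\sharp$, we have $g(y-x)\geq c$ on $[A_1,A_2]$, and so $z'\leq-cz$. At the other times $a_2'\geq\beta_-/2$, so their measure up to time $t$ is at most $Cb_2(t)+O(1)$. Hence
\begin{equation}\label{eq:e2}
\log z(t)\leq-ct+Cb_2(t)+O(1).
\end{equation}
A convex combination of \eqref{eq:e1} and \eqref{eq:e2} eliminates $b_2(t)$, and gives exponential decay, even when $v=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:per}]
The function $\Phi$ is periodic and positive somewhere, so (i) follows from Theorem \ref{thm:gen}.

If $\min\Phi>0$, then $U(x-P,t)$ is an entire solution, hence equal to $U(x,t+T)$ for some $T$. Integrating \eqref{eq:speed} gives $T>0$ and the bounds on $T$. If \eqref{eq:res} fails, exponential convergence follows from Theorem \ref{thm:ran}, applied to $\beta(\cdot+\xi)$ with $\xi$ uniform in $(0,P)$.

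Assume \eqref{eq:res}. The equations $b'=\gamma-\beta(b)$, $a=b-\ell_c$ define an entire solution with $\mu=1$, which must be $U$. Any solution satisfies, while $\ell<\ell_c$,
$$\ell'=2G(\ell)+\beta(b-\ell_c)-\beta(b-\ell)\leq C(\ell_c-\ell).$$
So if $\ell(0)<\ell_c$, then $\ell<\ell_c$ for all time. Apply Proposition \ref{prop:Z} to $u_1=U$ and this solution. For large $y$ we have, on $[A_1,A_2]$,
$$p\geq\beta_-/2,\qquad q\geq\gamma-\beta(y)\geq\beta_-,\qquad g(y-x)\leq C(x-A_1).$$
Thus \eqref{eq:Z} gives $Z'\geq-CZ^2$, and $Z(y)\geq c/y$ for large $y$. It follows that $\ell_c-\ell(t)=A_2-A_1\geq c/t$ for large $t$. The matching upper bound is Theorem \ref{thm:gen} (iii).
\end{proof}

\subsection{Examples}\label{sec:ex}
\noindent{\bf Small periods.} Let $\beta$ be periodic with range $[\beta_-,\beta_+]$ and $\osc\beta>\gamma$. We claim that all drops stick as soon as
$$P\leq L(\beta_-)-L(\beta_+-\gamma).$$
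Indeed, we can then find a minimum point $x$ and a maximum point $y$ of $\beta$ with $L(\beta_+-\gamma)\leq y-x\leq L(\beta_-)$. There $p,q\leq0$. Since $p(y-\ell_c,y)>0$, we can decrease $x$ until $p=0$. This does not increase $q$, so we reach a point where $\Phi\leq0$.

\medskip
\noindent{\bf There is no threshold volume in general.} Let $\Theta=\sqrt{2\beta}$. By \eqref{eq:slopes}, a drop is stationary exactly when
$$\Theta(b)-\Theta(a)=2mQ(\ell),\qquad V_0=Q(\ell)(\Theta(a)+\Theta(b)).$$
Fix $\Theta_+>\Theta_->0$, and define $\ell_*$ by $2mQ(\ell_*)=\Theta_+-\Theta_-$. Let $\Theta$ be a periodic sawtooth between $\Theta_-$ and $\Theta_+$ with slopes $\pm S$. Choose $S>2mQ'(\ell_*)$ so that $\ell_*$ is an odd number of half periods. Then there is a stationary drop of volume $V_*=Q(\ell_*)(\Theta_-+\Theta_+)=(\osc\beta)/m$.

Consider a stationary drop whose volume $V_0$ is close to $V_*$. Since $\beta(b)-\beta(a)=mV_0$, the point $a$ is close to a minimum and $b$ is close to a maximum. Hence $\ell$ is close to $\ell_*$. If $d$ is the sum of the distances to these two extrema, then $|\ell-\ell_*|\leq d$ and $Sd=2m(Q(\ell_*)-Q(\ell))$. This forces $d=0$, and so $V_0=V_*$. Thus drops of volume $V_*$ stick, while slightly smaller and slightly larger drops all slide.

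\medskip
\noindent{\bf Sliding with zero speed.} Let $0\leq\zeta\leq1$ be Lipschitz, equal to $1$ near $0$, with support of diameter less than $L(1)$. Take independent variables $\xi_j$, uniform in $(0,\gamma)$, and $\xi$, uniform in $(0,3\ell_c)$. The process
$$\beta(x)=1+\sum_{j\in\ZZ}(\gamma-\xi_j)\,\zeta(x-3j\ell_c-\xi)$$
is stationary and ergodic, and $\Phi>0$. We have $\Phi(x)=\xi_j$ whenever $x+L(1)$ lies on the $j$-th plateau. Hence $\EE[1/\Phi(0)]=\infty$, and all drops slide with $b(t)=o(t)$.

\section{Homogenization of the velocity law: Proof of Theorem \ref{thm:hom}}\label{sec:hom}
Constants may now depend on $\beta$ and $u_0$, but not on $\eps$ or $t$.

\subsection{Correctors and the homogenized length}
For $h\notin I$, set
$$d(h)=\dist(h,I),\qquad\rho(y,h)=\frac{r(h)}{h-\beta(y)},\qquad\theta(y,h)=\int_0^y\rho(s,h)\,ds .$$
The function $\rho(\cdot,h)$ is a probability density on each period. We have $r'/r=\int_0^1\rho/(h-\beta)\,dy$ and $\pa_h\log\rho=r'/r-1/(h-\beta)$. The last two terms have the same sign and are at most $1/d(h)$ in modulus. Since $\pa_h\theta$ is periodic in $y$, we get
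\begin{equation}\label{eq:cor}
|r'(h)|\leq\frac{|r(h)|}{d(h)},\qquad|\pa_h\theta|\leq\frac1{d(h)} .
\end{equation}

We also need correctors for $h\in I$. Given $\delta>0$, we define $\theta^\pm(y,h)$ for all $h$ at distance at least $\delta$ from $\{\beta_-,\beta_+\}$. For $h\notin I$ we take $\theta^\pm=\theta$. For $h\in I$ we take $\theta^\pm=\int_0^y\rho^\pm$, where $\rho^\pm$ is a fixed continuous periodic probability density supported in $\{|\beta-\beta_\pm|\leq\delta\}$. In all cases
\begin{equation}\label{eq:pm}
\pa_y\theta^\pm\geq0,\qquad|\theta^\pm-y|\leq1,\qquad(h-\beta)\,\pa_y\theta^+\leq r(h)\leq(h-\beta)\,\pa_y\theta^- .
\end{equation}

For a constant $h$, we have the implication
\begin{equation}\label{eq:const}
x'\leq h-\beta(x/\eps)\mbox{ on }[s,t]\quad\Longrightarrow\quad x(t)-x(s)\leq r(h)(t-s)+\eps .
\end{equation}
For $h\notin I$, differentiate $\eps\theta(x/\eps,h)$ and use that $\theta-y$ has oscillation at most $1$. For $h\in I$, note that $x$ cannot cross upward a point where $\beta(x/\eps)=h$. The same holds with both inequalities reversed and $-\eps$ in the conclusion. It also holds for $\beta(-\cdot)$, which has the same $r$.

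Finally, let $R=r\circ G+r\circ H$. This function is continuous and nonincreasing, and the homogenized length solves $\max\{\ell'-R(\ell),\ell-\ell_c\}=0$. So $\ell$ tends monotonically to a limit $\ell_\infty$, and $\ell'=R(\ell)\neq0$ as long as $\ell\neq\ell_\infty$. Moreover $R(\ell_\infty)\geq0$, with equality if $\ell_\infty<\ell_c$. Write $G_\infty,H_\infty$ for the values of $G,H$ at $\ell_\infty$. Drops of length $\ell_\infty$ are traveling waves of \eqref{eq:hom}, with speed $\bar v=r(H_\infty)$.

\begin{lemma}\label{lem:R}
If $\gamma>\osc\beta$, then $G_\infty<\beta_-$ and $H_\infty>\beta_+$. If $\gamma\leq\osc\beta$, then $G_\infty,H_\infty\in I$, $\ell_\infty<\ell_c$ and $\bar v=0$. In both cases
\begin{equation}\label{eq:R}
|R'(s)|\leq\frac{C|R(s)|}{|s-\ell_\infty|}
\end{equation}
for $s$ close to $\ell_\infty$ and strictly between $\ell(0)$ and $\ell_\infty$.
\end{lemma}

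\begin{proof}
If $\ell_\infty<\ell_c$, then $r(H_\infty)=-r(G_\infty)\geq0$. If $\ell_\infty=\ell_c$, then $r(H_\infty)\geq-r(G_\infty)=-r(0)>0$. So either $G_\infty<\beta_-$ and $H_\infty>\beta_+$, or both values lie in $I$ and $\ell_\infty<\ell_c$. Since $H_\infty-G_\infty=\gamma$, these are the two stated cases.

In the first case $R$ extends analytically to a neighborhood of $\ell_\infty$. It does not vanish between $\ell(0)$ and $\ell_\infty$, so \eqref{eq:R} holds.

In the second case, suppose that $\ell(0)<\ell_\infty$. Since $\beta_-\leq G_\infty\leq\beta_+-\gamma$, we have $G(s)\in I$ for $s$ slightly less than $\ell_\infty$. There $r(H(s))=R(s)>0$, which forces $H_\infty=\beta_+$. By \eqref{eq:G}, $d(H(s))\geq c|s-\ell_\infty|$, and \eqref{eq:R} follows from \eqref{eq:cor}. If $\ell(0)>\ell_\infty$, the same argument applies with $R=r\circ G$ and $G_\infty=\beta_-$.
\end{proof}

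\subsection{The error estimate}
\begin{proof}[Proof of Theorem \ref{thm:hom}]
Let $T_\eps$ be the first time at which $|\ell-\ell_\infty|\leq4\eps$, and write $D(t)=D(u^\eps(t),u(t))$. The first two steps prove that
\begin{equation}\label{eq:first}
D(t)\leq C\eps|\log\eps|\qquad\mbox{for }0\leq t\leq T_\eps .
\end{equation}
There is nothing to prove if $\ell(0)=\ell_\infty$.

\medskip\noindent{\bf Step 1: Comparison.}
Let $\Sigma$ consist of $\ell_c$ and of the lengths in $(0,\ell_c]$ at which $G$ or $H$ equals $\beta_-$ or $\beta_+$. It has at most five elements. Call a time $t\leq T_\eps$ bad if $\dist(\ell(t),\Sigma)<3\eps$.

For small $\eps$, only those points of $\Sigma\setminus\{\ell_\infty\}$ which are values of $\ell$ produce bad times, and $R\neq0$ at these points. So the bad times have measure at most $C\eps$, and $D$ grows by at most $C\eps$ during them. The other times form at most six intervals.

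Let $J$ be one of these intervals. On $J$ the lengths $\ell\pm2\eps$ are less than $\ell_c$, and at distance at least $\eps$ from $\Sigma$. By \eqref{eq:G}, the four monotone functions of time
$$G_\pm=G(\ell\mp2\eps),\qquad H_\pm=H(\ell\mp2\eps)$$
stay at distance at least $\delta=c\eps^2$ from $\{\beta_-,\beta_+\}$. With this $\delta$, define
$$X=\eps\theta^-(a^\eps/\eps,G_-)-a,\qquad Y=\eps\theta^+(b^\eps/\eps,H_+)-b .$$
These differ from $a^\eps-a$ and $b^\eps-b$ by at most $\eps$.

Where $Y\geq X$, we have $\ell^\eps\geq\ell-2\eps$, so $(b^\eps)'\leq H_+-\beta(b^\eps/\eps)$. By \eqref{eq:pm},
$$Y'\leq r(H_+)-r(H(\ell))+\eps|\pa_h\theta^+|\,|H_+'| .$$
Where $X\geq Y$, we have $\ell^\eps\leq\ell+2\eps<\ell_c$. The constraint is then inactive, so $(a^\eps)'\leq\beta(a^\eps/\eps)-G_-$ and
$$X'\leq r(G(\ell))-r(G_-)+\eps|\pa_h\theta^-|\,|G_-'| .$$
In each inequality, the last term vanishes if the corresponding function $H_+$ or $G_-$ lies in $I$. Otherwise, by monotonicity and \eqref{eq:cor}, its integral over $J$ is at most $\eps\int_\delta^Cds/s\leq C\eps|\log\eps|$. This bounds the growth of $\max\{X,Y\}$.

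For the lower bound we use the minimum of
$$\tilde X=\eps\theta^+(a^\eps/\eps,G_+)-a,\qquad\tilde Y=\eps\theta^-(b^\eps/\eps,H_-)-b .$$
Where $\tilde Y\leq\tilde X$, we have $\ell^\eps\leq\ell+2\eps$ and $(b^\eps)'\geq H_--\beta(b^\eps/\eps)$. Where $\tilde X\leq\tilde Y$, we have $\ell^\eps\geq\ell-2\eps$ and $(a^\eps)'\geq\beta(a^\eps/\eps)-G_+$, whether or not the constraint is active. So \eqref{eq:pm} applies as before.

Altogether, on $J$ the function $D$ exceeds its initial value by at most
\begin{equation}\label{eq:J}
C\eps|\log\eps|+\int_J\big[R(\ell-2\eps)-R(\ell+2\eps)\big]dt .
\end{equation}

\medskip\noindent{\bf Step 2: The integral in \eqref{eq:J}.}
Since $\ell'=R(\ell)$, this integral equals
$$\int_{\ell(J)}\frac{R(s-2\eps)-R(s+2\eps)}{|R(s)|}\,ds .$$
Fix a small $\eta>0$. Where $|s-\ell_\infty|\geq\eta$, we have $|R(s)|\geq c$. The integral of the numerator over an interval telescopes, and is at most $C\eps$.

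Where $4\eps\leq|s-\ell_\infty|\leq\eta$, \eqref{eq:R} shows that $\log|R|$ varies by at most $C\eps/|s-\ell_\infty|\leq C$ on $[s-2\eps,s+2\eps]$. The integrand is therefore at most $C\eps/|s-\ell_\infty|$, and its integral is at most $C\eps|\log\eps|$. This proves \eqref{eq:first}.

\medskip\noindent{\bf Step 3: Later times.}
Consider a solution of the $\eps$-problem with initial length $\ell_\infty$. We claim that its length stays within $2\eps$ of $\ell_\infty$.

On a time interval where the length exceeds $\ell_\infty$, we have $\ell_\infty<\ell_c$, and so $R(\ell_\infty)=0$. Apply \eqref{eq:const} to the front with $h=H_\infty$, and to minus the rear with $h=G_\infty$. Adding, we see that the length grows by at most $2\eps$. On an interval where the length is less than $\ell_\infty$, the constraint is inactive. The reversed inequalities and $R(\ell_\infty)\geq0$ then show that it decreases by at most $2\eps$. This proves the claim.

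By Theorem \ref{thm:per}, this solution approaches a stationary drop or a pulsating wave $U^\eps$. The length of $U^\eps$ is thus always within $2\eps$ of $\ell_\infty$. By monotonicity and periodicity, the displacement of its front during any time $t$ is within $\eps$ of $v_\eps t$.

Comparison with translates by multiples of $\eps$ shows that the distance between two solutions of the $\eps$-problem grows by at most $\eps$. Likewise, the distance between two solutions of \eqref{eq:hom} does not grow. By \eqref{eq:first}, at time $T_\eps$ the drop $u^\eps$ is within $C\eps|\log\eps|$ of such a translate of $U^\eps$. At that time, $u$ is within $4\eps$ of a traveling wave of length $\ell_\infty$. Both properties therefore persist. For $t\geq T_\eps$ we get
$$|\ell^\eps(t)-\ell(t)|+\big|b^\eps(t)-b(t)-(v_\eps-\bar v)(t-T_\eps)\big|\leq C\eps|\log\eps| ,$$
and \eqref{eq:rate} follows.

\medskip\noindent{\bf Step 4: The speeds.}
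Applying \eqref{eq:const} and its reverse to the front of $U^\eps$, we find
$$r(H_\infty-C\eps)\leq v_\eps\leq r(H_\infty+C\eps).$$
If $\gamma>\osc\beta$, then $r$ is smooth near $H_\infty$, and $|v_\eps-\bar v|\leq C\eps$.

If $\gamma\leq\osc\beta$, then $\bar v=0$ and the constraint is inactive for $U^\eps$. Using the rear as well, we obtain
$$0\leq v_\eps\leq\min\{r(H_\infty+C\eps),\,-r(G_\infty-C\eps)\}.$$
If $\gamma<\osc\beta$, then $H_\infty<\beta_+$ or $G_\infty>\beta_-$, so $v_\eps=0$ for small $\eps$. If $\gamma=\osc\beta$, then $H_\infty=\beta_+$ and $G_\infty=\beta_-$. By \eqref{eq:cor}, $|r(\beta_\pm\pm C\eps)|\leq C|r(\beta_\pm\pm\eps)|$ for $C\geq1$, and so $v_\eps\leq C\omega(\eps)$.
\end{proof}

\appendix
\section{Optimality of the rates: Proof of Theorem \ref{thm:opt}}
For $h>\beta_+$, define
$$\Gamma(h)=\int_0^1\pa_h\theta(y,h)\,\rho(y,h)\,dy .$$
When $h$ varies slowly, a contact point is displaced by the geometric phase $\eps\int\Gamma\,dh$. We make this integral diverge by letting the mass of $\rho(\cdot,h)$ circulate among three maxima of $\beta$.

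\begin{lemma}\label{lem:phase}
There are a $1$-periodic Lipschitz function $\beta$, with $\beta_+=\gamma$ and $\osc\beta=\gamma/144$, and a constant $c_*>0$ such that
$$\int_{\gamma(1+\delta_2)}^{\gamma(1+\delta_1)}\Gamma(h)\,dh=c_*\log\frac{\delta_1}{\delta_2}+O(1)\qquad\mbox{for }0<\delta_2<\delta_1\leq1 .$$
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:opt} (i)]
Take $\beta$ from Lemma \ref{lem:phase}, and $\ell(0)<L(\gamma)$. While $\ell\leq L(\gamma)$ we have $\ell'\geq r(2\gamma)>0$. So $h(t)=G(\ell(t))$ decreases to $\gamma$ in a finite time $t_*$. On $[0,t_*]$, the derivative $h'=-g(\ell)R(\ell)$ has bounded variation and is bounded away from $0$.

Define $t_1<t_2<t_*$ by $h(t_1)=\gamma(1+\eps^{1/8})$ and $h(t_2)=\gamma(1+\eps^{1/4})$. We write $[f]=f(t_2)-f(t_1)$. By \eqref{eq:rate}, on $[t_1,t_2]$ we have $\ell^\eps<\ell_c$, and $G(\ell^\eps)$ lies between the two functions $\tilde h=h\pm C\eps|\log\eps|$. So $a^\eps$ lies between the two corresponding solutions of
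$$x'=\beta(x/\eps)-\tilde h(t),\qquad x(t_1)=a^\eps(t_1).$$
For either one, differentiating $\eps\theta(x/\eps,\tilde h)$ gives
\begin{equation}\label{eq:x}
[x]=-\int_{t_1}^{t_2}r(\tilde h)\,dt+\eps\int_{t_1}^{t_2}\pa_h\theta(x/\eps,\tilde h)\,h'\,dt+O(\eps).
\end{equation}
Since $r$ is monotone and $|h'|\geq c$, we have
$$\int_{t_1}^{t_2}|r(\tilde h)-r(h)|\,dt\leq C\eps|\log\eps|\;r\big(\gamma(1+2\eps^{1/8})\big)=o(\eps|\log\eps|).$$
The first term in \eqref{eq:x} is thus $[a]+o(\eps|\log\eps|)$.

To average the second term, we introduce
$$\chi(y,h)=\int_0^y\frac{\pa_h\theta(s,h)-\Gamma(h)}{h-\beta(s)}\,ds ,$$
which is periodic in $y$ by the definition of $\Gamma$. The formula for $\pa_h\log\rho$ gives $|\pa_h^j\rho|\leq C\rho/d^j$ for $j=1,2$. Hence $|\Gamma|\leq1/d$, $|\chi|\leq C/d^2$ and $|\pa_h\chi|\leq C/d^3$. Along $(x/\eps,\tilde h)$ we have
$$\pa_h\theta-\Gamma=-\eps\frac{d\chi}{dt}+\eps\,\pa_h\chi\,h' .$$
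Multiply by $h'$ and integrate by parts. Since $h'$ has bounded variation and $d(\tilde h)\geq c\eps^{1/4}$, we get $\int_{t_1}^{t_2}(\pa_h\theta-\Gamma)h'\,dt=O(\eps^{1/4})$. By Lemma \ref{lem:phase},
$$[x]=[a]-\frac{c_*}8\,\eps|\log\eps|+o(\eps|\log\eps|).$$
This holds for both choices of $\tilde h$, and therefore for $a^\eps$. So $|a^\eps-a|\geq c\,\eps|\log\eps|$ at $t_1$ or at $t_2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:phase}]
Let $s_0=1/144$, and for $j=1,2,3$ set
$$\xi_j(s)=\int_0^s t^{-1/2}\Big(1+\frac12\cos\big(\log t+\tfrac{2\pi j}3\big)\Big)dt .$$
The three cosines add up to zero, so $\sum_j2\xi_j(s_0)=12\sqrt{s_0}=1$. Divide $[0,1]$ into consecutive intervals $I_j$ of length $2\xi_j(s_0)$, with midpoints $y_j$. Define
$$\beta(y_j\pm\xi_j(s))=\gamma(1-s)\qquad\mbox{for }0\leq s\leq s_0 .$$
Since $\xi_j'\geq6$ on $(0,s_0]$, this extends to a periodic Lipschitz function.

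Let $w_j(h)=\int_{I_j}\rho\,dy$. On $I_j$, the function $\rho$ is even about $y_j$ and $\theta-\theta(y_j,h)$ is odd. Hence $\Gamma=\sum_jw_j\,\pa_h\theta(y_j,h)$. The three values $\theta(y_j,h)$ are $w_1/2$, $w_1+w_2/2$ and $1-w_3/2$. Therefore
\begin{equation}\label{eq:area}
\Gamma\,dh=w_2\,dw_1+\tfrac14\,d(w_1^2+w_2^2-w_3^2).
\end{equation}

For $h=\gamma(1+\delta)$, the weights $w_j$ are proportional to $\int_0^{s_0}\xi_j'(s)(\delta+s)^{-1}ds$. We use the identity
$$\int_0^\infty\frac{s^{\nu-1}}{\delta+s}\,ds=\frac{\pi\delta^{\nu-1}}{\sin\pi\nu}\qquad(0<\mathrm{Re}\,\nu<1)$$
with $\nu=\frac12$ and $\nu=\frac12+i$. The contribution of $s>s_0$ is bounded, and so is its derivative in $\delta$. With $\tau=\log\delta$ and $\sigma=1/(2\cosh\pi)$, we find
$$w_j=\tfrac13\Big(1+\sigma\cos\big(\tau+\tfrac{2\pi j}3\big)\Big)+O(e^{\tau/2}),$$
and this expansion may be differentiated once in $\tau$. So $w_2\,dw_1/d\tau$ is, up to $O(e^{\tau/2})$, a periodic function of $\tau$ with mean $c_*=\sqrt3\,\sigma^2/36$. The lemma follows from \eqref{eq:area}.
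\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:opt} (ii)]
Here $u$ is stationary, with length $\ell_\infty=L(\beta_-)$, $G_\infty=\beta_-$ and $H_\infty=\beta_+$. Let $\beta(y_\pm)=\beta_\pm$, and let $\eps\to0$ along the sequence defined by
$$\ell_\infty/\eps-(y_+-y_-)\in\tfrac12+\ZZ .$$
A stationary drop would satisfy $\beta(b/\eps)-\beta(a/\eps)=\gamma=\osc\beta$. It would then have $a/\eps\in y_-+\ZZ$, $b/\eps\in y_++\ZZ$ and length $\ell_\infty$, which our choice of $\eps$ excludes. So $U^\eps$ is a pulsating wave. Let $a_*,b_*$ be its endpoints. They are increasing, and $|b_*-a_*-\ell_\infty|\leq2\eps$.

By the choice of $\eps$, at each time at least one of the following holds.
\begin{itemize}
\item $\dist(b_*/\eps,y_++\ZZ)\geq\frac18$ or $b_*-a_*\leq\ell_\infty-\frac\eps4$. Then $b_*'\geq c\,(\beta_++\eps-\beta(b_*/\eps))$.
\item $\dist(a_*/\eps,y_-+\ZZ)\geq\frac18$ or $b_*-a_*\geq\ell_\infty+\frac\eps4$. Then $a_*'\geq c\,(\beta(a_*/\eps)-\beta_-+\eps)$.
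\end{itemize}
Consequently
$$c\leq\frac{b_*'}{\beta_++\eps-\beta(b_*/\eps)}+\frac{a_*'}{\beta(a_*/\eps)-\beta_-+\eps}.$$
Integrating over one time period $\eps/v_\eps$ gives $c\,\eps/v_\eps\leq2\eps/\omega(\eps)$. Thus $v_\eps\geq c\,\omega(\eps)$.

The solution $u^\eps$ stays within $C\eps$ of a translate of $U^\eps$, so $b^\eps(1)-b(1)\geq v_\eps-C\eps$. Finally, the sets $\{\beta=\beta_\pm\}$ have measure zero, so $\eps/\omega(\eps)\to0$ by dominated convergence. The result follows.
\end{proof}

\end{document}
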